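\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sF}{\mathscr F}
\newcommand{\sW}{\mathscr W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ug}{\mathfrak g}
\newcommand{\fx}{\mathfrak x}
\newcommand{\bh}{\mathbf h}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fss}{\mathrm{fs}}
\newcommand{\pol}{\mathrm{pol}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
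\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PS}{PS}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of local-global compatibility\\ in the singular block for $\GL_n(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field and $\rho$ a trianguline $\Gal_K$-representation of integral weights. In the generic case and in the non-critical Steinberg case, Ding proved that an explicit ``finite slope part'' embeds into the translation to the singular block of the locally analytic $\GL_n(K)$-representation attached to $\rho$, provided the refinements of $\rho$ appear on the patched eigenvariety. We give one short proof for both cases, by translating the ambient patched representation before constructing any subrepresentation. Neither genericity nor non-criticality is needed, and the condition on the refinements turns out to be necessary.
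\end{abstract}

\tableofcontents

\section{Introduction}

Let $K/\Q_p$ be finite, and let $\rho:\Gal_K\to\GL_n(E)$ be a continuous representation over a large $p$-adic field $E$. The patching construction of \cite{CEGGPS} provides a locally $\Q_p$-analytic representation of $\GL_n(K)$ that is expected to correspond to $\rho$ in the $p$-adic Langlands program. Its known subrepresentations reflect fine invariants of $\rho$, such as the position of the Hodge filtration (cf.\ \cite{BHS3}, \cite{BH2}) or the $\mathcal L$-invariants (cf.\ \cite{DingL}). In \cite{Ding}, Ding conjectures that these invariants disappear after translation to the singular block. His main result for general $n$ and $K$ is the local-global compatibility theorem \cite[Thm.~1.4]{Ding}, which is the subject of this note. We do not consider his further results on $\GL_2$.

We need some notation to state it. Put $D:=D_{\mathrm{rig}}(\rho)$, a $(\varphi,\Gamma)$-module over the Robba ring $\cR_{K,E}$, and write $\pi(D)$ for the above representation. Assume the Sen weights $\bh=(h_{1,\sigma}\geq\cdots\geq h_{n,\sigma})_{\sigma:K\hookrightarrow E}$ are integers. Let $\Delta$ be the $(\varphi,\Gamma)$-module of Sen weights $0$ with $\Delta[\frac1t]=D[\frac1t]$. As in \cite{Ding}, \emph{the irreducible constituents of $\Delta$ are always assumed to be distinct}. The translation of $\pi(D)$ to the singular block is (see the Notation below)
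\[
\pi(\Delta):=\big(\pi(D)\otimes_E L(\bh)^\vee\big)[\cZ_K=\chi_{-\theta_K}].
\]
For trianguline $\Delta$, Ding defines a purely local representation $\pi(\Delta)^{\fss}=\bigoplus_\phi\pi(\Delta)^{\fss}_\phi$, modelled on the ordinary part of \cite{BH}. Here $\phi$ runs through the refinements of $\Delta$, and $\pi(\Delta)^{\fss}_\phi$ is a successive extension of principal series, the first of which we denote by $\PS(\phi)$ (cf.\ \S~\ref{Sfs}).

\begin{theorem}[Local-global compatibility]\label{main}
Suppose $\Delta$ is trianguline. For a refinement $\phi$, the following are equivalent:

(i) $\phi$ appears on the patched eigenvariety,

(ii) $\PS(\phi)$ embeds into $\pi(\Delta)$,

(iii) $\pi(\Delta)^{\fss}_\phi$ embeds into $\pi(\Delta)$.

\noindent Moreover, $\pi(\Delta)^{\fss}\hookrightarrow\pi(\Delta)$ if and only if every refinement appears on the patched eigenvariety.
\end{theorem}

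\begin{corollary}\label{cor}
Suppose $D$ appears on the patched eigenvariety. Then $\pi(\Delta)^{\fss}\hookrightarrow\pi(\Delta)$ in each of the following cases.

(1) $D$ is trianguline, and all its refinements appear on the patched eigenvariety.

(2) A twist of $D$ is semi-stable, with monodromy operator satisfying $\mathsf N^{n-1}\neq0$.
\end{corollary}

This is \cite[Thm.~1.4]{Ding}, where $D$ is further assumed to be generic in (1) and non-critical in (2).

The only earlier proof that we know of is the one in \cite[\S~3.3]{Ding}. It first constructs a subrepresentation of $\pi(D)$, and then computes its translation. In case (1), the construction depends on a Weyl group element measuring the criticality of the refinement, and on the Jordan--H\"older series of reducible principal series. Case (2) has a separate proof, which goes through the socle of the locally analytic Steinberg representation and the local-global compatibility for simple $\mathcal L$-invariants \cite{DingL}. The translations are then computed using \cite{JLS} and \cite{DingW}, the latter resting on Colmez's construction of the correspondence for $\GL_2(\Q_p)$.

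All these steps can be dropped if one translates first. Write $\pi(D)=X[\fm]$, with $X$ injective as a representation of $\GL_n(\co_K)$. Then $X\otimes_EL(\bh)^\vee$ is again injective, and we argue inside it.
\begin{itemize}
\item Its finite slope eigencharacters are those of $X$, shifted by the weights of $L(\bh)^\vee$. So those of weight $-\theta_K$ are given exactly by the refinements which appear on the eigenvariety.
\item In weight $-\theta_K$, an eigenvector generates an irreducible principal series. This embeds $\PS(\phi)$.
\item The other constituents of $\pi(\Delta)^{\fss}_\phi$ do not come from refinements. Hence they give no eigenvectors, and cannot obstruct the extension of the embedding.
\end{itemize}
The first and the third point follow from a single lemma on lifting eigenvectors (Lemma \ref{lift}). The only global inputs are the projectivity of the patched module and global triangulation, both of which are also used in \cite{Ding}.

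The tools are adapted from earlier work. Lemma \ref{lift} is the usual compact operator argument (cf.\ \cite{Em1}), which also underlies the exactness results of \cite[\S~5]{BHS3} and \cite{HHS}. The principle that maps extend across constituents which do not occur on the eigenvariety is due to Breuil \cite[\S~6.4]{BrExt} and Breuil--Herzig \cite[Prop.~4.8]{BH2}; we prove the case we need in a few lines. The second point is an adjunction formula of the type found by Emerton \cite{Em2} and Breuil \cite[Thm.~4.3]{BrII}, which \cite{Ding} quotes. We need it without their very strong admissibility hypothesis, and give a direct proof in Appendix \ref{App}. The appendix also contains a lemma used to determine the socle of $\pi(\Delta)^{\fss}$, which in \cite{Ding} is read off from the construction.

\subsection*{Notation}
Put $G:=\GL_n(K)$ with $n\geq2$. Let $B=TN$ and $B^-=TN^-$ be the upper and lower triangular Borel subgroups, and $\delta_B$ the modulus character of $B$. Put $G_0:=\GL_n(\co_K)$ and $G_r:=1+p^rM_n(\co_K)$ for $r\geq1$, and $Q_r:=Q\cap G_r$ for a subgroup $Q$. Put
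\[
T^+:=\{t\in T\mid tN_0t^{-1}\subset N_0\},\qquad t_0:=\diag(p^{n-1},\dots,p,1)\in T^+.
\]
Let $\ug_K:=\mathfrak{gl}_n(K)\otimes_{\Q_p}E$, with Weyl group $\sW_K$, and let $\cZ_K$ be the centre of $\mathrm U(\ug_K)$. For an integral weight $\mu$, we write $z^\mu$ for the algebraic character of $T$, $M(\mu)$ for the Verma module and $\chi_\mu$ for its infinitesimal character. For dominant $\mu$, $L(\mu)$ is the algebraic representation of highest weight $\mu$. Put $\theta_K:=(n-1,\dots,0)_\sigma$. The module $M(-\theta_K)$ is simple \cite[Thm.~4.4]{Hum}. We view the cyclotomic character $\varepsilon$ as a character of $K^\times$, and for a character $\delta=\otimes_i\delta_i$ of $T$ we put $\xi_\delta:=\otimes_i\delta_i\varepsilon^{i-n}$.

``Locally analytic'' means locally $\Q_p$-analytic. Locally analytic representations are on $E$-vector spaces of compact type, maps between them are continuous, and irreducible means topologically irreducible. The admissible ones form an abelian category, in which all maps are strict with closed image \cite{ST}. Groups act on functions by right translation, and inductions are not normalized.

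\section{Eigenvectors and principal series of singular weight}\label{Slocal}

This section is purely local. Fix a commutative $E$-algebra $R$ and an ideal $\fm$ with $R/\fm=E$. An \emph{$(R,G)$-representation} is a locally analytic representation $X$ of $G$, with $R$ acting by continuous $G$-endomorphisms, such that $X|_{G_0}$ is isomorphic to a closed subrepresentation of $\cC^{\an}(G_0,E)^{\oplus k}$ for some $k$. In particular $X$ is admissible. We call $X$ \emph{$G_0$-injective} if $X|_{G_0}$ is a direct summand of some $\cC^{\an}(G_0,E)^{\oplus k}$.

\subsection{Lifting eigenvectors}

Let $Y$ be an $E$-vector space with commuting actions of $B$ and $R$, and $\xi$ a character of $T$. Let $Y^\xi$ be the subspace on which $B_0$ acts by $\xi$. The commutative monoid $T^+$ acts on $Y^\xi$ by the Hecke operators
\[
U_tv:=\xi(t)^{-1}\sum_{u\in N_0/tN_0t^{-1}}utv .
\]
A \emph{$\xi$-eigenvector} is a non-zero vector of $Y^\xi[\fm]$ fixed by all the $U_t$. We say that $\xi$ \emph{occurs in} $Y$ if there is one.

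\begin{lemma}\label{lift}
Let $X$ be an $(R,G)$-representation, and $Y'\subset Y$ closed subspaces of $X$ stable under $B$ and $R$. Suppose $Y\to Y/Y'$ has a $B_0$-equivariant linear section. Then a locally algebraic character $\xi$ occurs in $Y$ if and only if it occurs in $Y'$ or in $Y/Y'$.
\end{lemma}

\begin{proof}
We only have to show that if $Y/Y'$ has a $\xi$-eigenvector $\overline v$, then so does $Y$. Let $X(r)$ be the Banach space of $G_r$-analytic vectors of $X$. It is $G_0$-stable, $X=\bigcup_rX(r)$, and the maps $X(r)\to X(r+1)$ are compact, since all this holds for $\cC^{\an}(G_0,E)$.

Put $U:=U_{t_0}$. Let $r\geq n$ be such that $\xi$ is algebraic on $T_r$, and let $v\in X(r+1)^\xi$. The vector $t_0v$ is fixed by $t_0N_0t_0^{-1}\supset N_r$, the group $T_r$ acts on it by $\xi$, and it is analytic under $t_0N^-_{r+1}t_0^{-1}\supset N_r^-$. As $G_r=N_r^-T_rN_r$, it lies in $X(r)$. So $U$ maps $X(r+1)^\xi$ to $X(r)^\xi$, continuously by the closed graph theorem.

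For large $r$, the operator $U$ is therefore compact on $Z:=Y\cap X(r)^\xi$ and on $Z':=Y'\cap X(r)^\xi$. By Riesz theory \cite[Prop.~12]{Se}, for $j\gg0$ we have
\[
Z=Z_0\oplus Z_1,\qquad Z_0:=\Ker(1-U)^j,\quad Z_1:=\Ima(1-U)^j,
\]
where $Z_0$ is finite dimensional and $1-U$ is bijective on $Z_1$. Likewise $Z'=Z_0'\oplus Z'_1$, with $Z_i'\subset Z_i$. Since $U$ is bijective on $Z_0$ and lowers $r$, the space $Z_0$ does not depend on $r$. It is thus the generalized kernel of $1-U$ on $Y^\xi$, and is stable under $R$ and all the $U_t$.

Using the section, and enlarging $r$, lift $\overline v$ to $v_0+v_1\in Z_0\oplus Z_1$. Then $(1-U)(v_0+v_1)\in Z'$, so $(1-U)v_1\in Z_1'$, and hence $v_1\in Z'_1$. Thus $E\overline v$ is a subquotient of the finite dimensional $R[T^+]$-module $Z_0$. As $R[T^+]$ is commutative, $Z_0$ has a submodule isomorphic to $E\overline v$.
\end{proof}

\begin{proposition}\label{shift}
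Let $X$ be $G_0$-injective, and $V$ a finite dimensional algebraic representation of $\Res^K_{\Q_p}\GL_n$. Then $X\otimes_EV$ is $G_0$-injective. A locally algebraic character $\xi$ occurs in $X\otimes_EV$ if and only if $\xi z^{-\nu}$ occurs in $X$ for some weight $\nu$ of $V$.
\end{proposition}

\begin{proof}
The map $f\mapsto[g\mapsto gf(g)]$ identifies the $G_0$-representation $\cC^{\an}(G_0,E)\otimes_EV$ with a sum of copies of $\cC^{\an}(G_0,E)$. This gives the first assertion.

Choose a $B$-stable flag $(V_i)$ of $V$, with $V_i/V_{i-1}\cong z^{\nu_i}$. Choose a locally analytic map $\beta:G_0\to B_0$ with $\beta(gb)=\beta(g)b$ for $b\in B_0$, using a section of $G_0\to G_0/B_0$. The automorphism $f\mapsto[g\mapsto\beta(g)f(g)]$ of $\cC^{\an}(G_0,E)\otimes_EV$ preserves the flag, and carries the diagonal action of $B_0$ to its action on the first factor alone. So the filtration $(\cC^{\an}(G_0,E)\otimes_EV_i)_i$ splits over $B_0$. Passing to a direct summand, so does $(X\otimes_EV_i)_i$. By Lemma \ref{lift}, $\xi$ occurs in $X\otimes_EV$ if and only if it occurs in some $X\otimes_Ez^{\nu_i}$.
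\end{proof}

\subsection{Extension of maps}

For a smooth character $\psi$ of $T$, the character $\xi_\psi$ has weight $-\theta_K$. Put
\[
\PS(\psi):=(\Ind_{B^-}^G\xi_\psi)^{\an}.
\]
By the theorem of Frommer and Orlik--Strauch \cite{OS}, $(\Ind_{B^-}^G\xi)^{\an}$ is irreducible whenever the Verma module of weight $-d\xi$ with respect to $B^-$ is simple. Hence $\PS(\psi)$ is irreducible.

Let $e\in\PS(\psi)$ be the function supported on $B^-N_0$ and equal to $1$ on $N_0$. It lies in $\PS(\psi)^{\xi_\psi}$, and is fixed by all the $U_t$. It is universal for this property:

\begin{proposition}\label{adj}
Let $X$ be a locally analytic representation of $G$, and let $v\in X^{\xi_\psi}$ be fixed by all the $U_t$. There is a $G$-equivariant map $\PS(\psi)\to X$ sending $e$ to $v$.
\end{proposition}

The proof is given in \S~\ref{Sadj}. In particular, $\xi_\psi$ occurs in an $(R,G)$-representation $X$ if and only if $\PS(\psi)\hookrightarrow X[\fm]$.

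\begin{proposition}\label{ext}
Let $X$ be $G_0$-injective, and let $0\to W'\to W\to\PS(\psi)\to0$ be an exact sequence of admissible locally analytic representations of $G$. If $\xi_\psi$ does not occur in $X$, then restriction is a bijection
\[
\Hom_G(W,X[\fm])\xrightarrow{\ \sim\ }\Hom_G(W',X[\fm]).
\]
\end{proposition}

\begin{proof}
The kernel $\Hom_G(\PS(\psi),X[\fm])$ is zero. Let $f:W'\to X[\fm]$ be given. Let $R$ act on $W$ through $R/\fm$, and form the push-out along $f$:
\[
0\longrightarrow X\longrightarrow Y\longrightarrow\PS(\psi)\longrightarrow0.
\]
By Frobenius reciprocity, $G_0$-equivariant maps to $\cC^{\an}(G_0,E)$ are the same as continuous linear forms. So by Hahn--Banach, $f$ extends to a $G_0$-equivariant map $W\to X$. Hence the sequence splits over $G_0$, and $Y$ is an $(R,G)$-representation.

As $\xi_\psi$ occurs in $Y/X$, Lemma \ref{lift} gives a $\xi_\psi$-eigenvector $v\in Y$, and $v\notin X$ by assumption. Proposition \ref{adj} gives a map $\PS(\psi)\to Y[\fm]$ sending $e$ to $v$. Its composition with $Y\to\PS(\psi)$ is non-zero, hence bijective. So there is a retraction $Y\to X$ commuting with $G$ and $R$. The composition $W\to Y\to X$ takes values in $X[\fm]$ and extends $f$.
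\end{proof}

\section{Finite slope part}

We recall the definition of $\pi(\Delta)^{\fss}$ in \S~\ref{Sfs}, and prove Theorem \ref{main} and Corollary \ref{cor} in \S~\ref{Slg}. From now on $\Delta$ is trianguline.

\subsection{The representation $\pi(\Delta)^{\fss}$}\label{Sfs}

We use the following facts on rank one $(\varphi,\Gamma)$-modules (cf.\ \cite[\S~6.2]{KPX}). They are the $\cR_{K,E}(\eta)$, for continuous characters $\eta$ of $K^\times$, and those of weight $0$ correspond to smooth $\eta$. Two of them become isomorphic after inverting $t$ if and only if the characters differ by an algebraic character. For smooth $\eta$ and $\eta'$, the space $\Hom(\cR_{K,E}(\eta),\cR_{K,E}(\eta'))$ is $E$ if $\eta=\eta'$, and zero otherwise.

A \emph{refinement} (of $\Delta$, or of $D$) is a smooth character $\phi=\otimes_i\phi_i$ of $T$ such that $\Delta$ has a filtration $\sF$ with $\sF_i/\sF_{i-1}\cong\cR_{K,E}(\phi_i)$. As the $\phi_i$ are distinct, d\'evissage shows that the refinements are permutations of one another, and that $\sF_i$ depends only on the set $\{\phi_1,\dots,\phi_i\}$. Inverting $t$ and intersecting gives a bijection between the triangulations of $D$ and those of $\Delta$. Consequently:
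\begin{equation}\label{param}
\text{every trianguline parameter of $D$ has the form $\phi z^\mu$, with $\phi$ a refinement.}
\end{equation}

Fix a refinement $\phi$. If $K\neq\Q_p$, put $S(\phi):=\emptyset$. If $K=\Q_p$, let $S(\phi)$ be the set of simple roots $\alpha=e_i-e_{i+1}$ such that the extension $\sF_{i+1}/\sF_{i-1}$ is non-split. For such an $\alpha$, let $\tau_\alpha$ be the $\GL_2(\Q_p)$-representation attached to $\sF_{i+1}/\sF_{i-1}$, twisted by $\varepsilon^{i+1-n}\circ\det$. It is the non-split extension
\[
0\to(\Ind_{B^-}^{\GL_2}\phi_i\varepsilon^{i-n}\otimes\phi_{i+1}\varepsilon^{i+1-n})^{\an}\to\tau_\alpha\to\tau'_\alpha:=(\Ind_{B^-}^{\GL_2}\phi_{i+1}\varepsilon^{i-n}\otimes\phi_i\varepsilon^{i+1-n})^{\an}\to0,
\]
and we use nothing else about it.

In the following, $I$ and $J$ denote subsets of $S(\phi)$ consisting of pairwise orthogonal roots, and $s_J:=\prod_{\alpha\in J}s_\alpha$. Let $P_I^-\supset B^-$ be the parabolic subgroup associated to $I$. Its Levi subgroup is a product of one $\GL_2$ for each $\alpha\in I$ and one $\GL_1$ for each remaining index $j$. Let $\tau_I$ be the completed tensor product of the corresponding $\tau_\alpha$ and characters $\phi_j\varepsilon^{j-n}$. Following \cite[\S~3.3]{Ding}, put
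\[
\pi_I:=(\Ind_{P_I^-}^G\tau_I)^{\an},\qquad\pi(\Delta)^{\fss}_\phi:=\varinjlim_I\pi_I,\qquad\pi(\Delta)^{\fss}:=\bigoplus_\phi\pi(\Delta)^{\fss}_\phi.
\]
Induction and completed tensor products are exact and compatible with each other (cf.\ \cite[\S~2]{BH2}). This gives the transition maps $\pi_J\hookrightarrow\pi_I$ for $J\subset I$, and shows that $\pi_I$ is a successive extension of the $\PS(s_J\phi)$, one for each $J\subset I$. These are pairwise non-isomorphic, by Lemma \ref{local} with $P=B$. Adjoining the sets $I$ in order of increasing size, we see that $\pi(\Delta)^{\fss}_\phi$ contains every $\pi_I$, in particular $\pi_\emptyset=\PS(\phi)$, and that its constituents are the $\PS(s_J\phi)$, each with multiplicity one.

\begin{lemma}\label{fs}
(1) If $J\neq\emptyset$, then $s_J\phi$ is not a refinement.

(2) The socle of $\pi(\Delta)^{\fss}_\phi$ is $\PS(\phi)$.

(3) $\cZ_K$ acts on $\pi(\Delta)^{\fss}_\phi$ by $\chi_{-\theta_K}$.
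\end{lemma}

\begin{proof}
(1) Suppose $s_J\phi$ is a refinement, with filtration $\sF'$, and let $e_i-e_{i+1}\in J$. By orthogonality, $\sF'_{i\pm1}=\sF_{i\pm1}$. So $\sF'_i/\sF_{i-1}\cong\cR_{K,E}(\phi_{i+1})$ splits the extension $\sF_{i+1}/\sF_{i-1}$, a contradiction.

(2) Suppose $\PS(s_J\phi)$ is a subrepresentation, with $J\neq\emptyset$. By multiplicity one it lies in $\pi_J$. We have $\PS(s_J\phi)=(\Ind_{P_J^-}^G\tau'_J)^{\an}$, where $\tau'_J$ is defined like $\tau_J$ using the $\tau'_\alpha$. By Lemma \ref{local}, $\tau_J'\hookrightarrow\tau_J$. Pick $\alpha\in J$. Fixing a non-zero vector in the other factors of $\tau_J'$, and applying a suitable continuous linear form to the other factors of $\tau_J$, we get a non-zero equivariant map $\tau'_\alpha\to\tau_\alpha$. The two constituents of $\tau_\alpha$ are distinct, so $\tau_\alpha$ splits, a contradiction.

(3) An element of $\Ker\chi_{-\theta_K}$ defines a $G$-endomorphism of $\pi(\Delta)^{\fss}_\phi$. It kills $e$, which is a highest weight vector of weight $-\theta_K$, and hence it kills $\PS(\phi)$. So $\PS(\phi)$ is not a constituent of its image, and the image is zero by (2).
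\end{proof}

\subsection{Local-global compatibility}\label{Slg}

Let $M_\infty$ be the patched module of \cite{CEGGPS}, with its commuting actions of $G$ and of the $S_\infty$-algebra $R_\infty$. Put $\Pi_\infty:=\Hom^{\mathrm{cont}}_{\co_E}(M_\infty,E)$ and $R:=R_\infty[1/p]$. Let $\fm\subset R$ be the maximal ideal attached to $\rho$, so that $\pi(D)=\Pi_\infty[\fm]^{\an}$, and let $\fa$ be its preimage in $S_\infty$. By \cite[Prop.~2.10]{CEGGPS}, $M_\infty$ is finite projective over $S_\infty[[G_0]]$. So $M_\infty/\fa$ is finite projective over $\co_E[[G_0]]$, and
\[
X:=\Pi_\infty[\fa]^{\an}\ \text{ is $G_0$-injective, with }\ X[\fm]=\pi(D).
\]

Let $\cE$ be the patched eigenvariety of \cite{BHS1}, in the setting of \cite[\S~4.1]{DingL}. Its points above $\fm$ are the eigencharacters of $T$ in the Jacquet--Emerton module $J_B(\pi(D))$. By \cite[Prop.~3.2.12]{Em1}, this means that $(\fm,\xi\delta_B)\in\cE$ if and only if $\xi$ occurs in $X$. One says that $D$ \emph{appears} on $\cE$ if there is a point above $\fm$, and that a refinement $\phi$ \emph{appears} on $\cE$ if $(\fm,\xi_\phi z^\mu\delta_B)\in\cE$ for some integral weight $\mu$.

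We use global triangulation in the following form (\cite[Thm.~3.21, Prop.~2.9]{BHS1} and \cite[Thm.~6.3.13]{KPX}). If $(\fm,\xi_\delta\delta_B)\in\cE$, then $D$ has a trianguline parameter which differs from $\delta$ by an algebraic character, and for each $\sigma$ the $\sigma$-weights of the $\delta_i$ are the $\sigma$-Sen weights of $D$ in some order. Together with (\ref{param}), this gives:
\begin{equation}\label{tri}
\text{a continuous character occurring in $X$ is $\xi_\phi z^{w(\bh)}$, for a refinement $\phi$ and some $w\in\sW_K$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put $X':=X\otimes_EL(\bh)^\vee$, so that $X'[\fm]=\pi(D)\otimes_EL(\bh)^\vee$. Let $\psi$ be a smooth character of $T$. By Proposition \ref{shift}, $X'$ is $G_0$-injective, and $\xi_\psi$ occurs in $X'$ if and only if $\xi_\psi z^\mu$ occurs in $X$ for some weight $\mu$ of $L(\bh)$. Every $w(\bh)$ is a weight of $L(\bh)$. So (\ref{tri}) shows:
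\begin{equation}\label{key}
\xi_\psi\text{ occurs in }X'\iff\psi\text{ is a refinement which appears on }\cE.
\end{equation}
This gives (ii) $\Rightarrow$ (i), and (iii) $\Rightarrow$ (ii) is clear.

Assume (i). By (\ref{key}) and Proposition \ref{adj}, there is an injection $\PS(\phi)\hookrightarrow X'[\fm]$. By (\ref{key}) and Lemma \ref{fs} (1), $\xi_{s_J\phi}$ does not occur in $X'$ if $J\neq\emptyset$. Applying Proposition \ref{ext} along a Jordan--H\"older series, we extend the injection to a map $\pi(\Delta)^{\fss}_\phi\to X'[\fm]$. This map is injective by Lemma \ref{fs} (2), and its image lies in $\pi(\Delta)$ by Lemma \ref{fs} (3). This proves (iii).

Finally, suppose every refinement appears. The sum $\pi(\Delta)^{\fss}\to\pi(\Delta)$ of the above maps is injective on the socle $\bigoplus_\phi\PS(\phi)$, whose summands are pairwise non-isomorphic. So it is injective. The converse follows from (iii) $\Rightarrow$ (i).
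\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Case (1) is contained in the theorem. For (2), recall that the triangulations of a semi-stable $(\varphi,\Gamma)$-module correspond to the $(\varphi,\mathsf N)$-stable full flags of its $D_{\mathrm{st}}$ (cf.\ \cite{Be}). When $\mathsf N^{n-1}\neq0$, the only such flag is $(\Ker\mathsf N^i)_i$. So $\Delta$ has exactly one refinement, also after any finite extension of $E$. As $\cE$ has a point above $\fm$, this refinement appears by (\ref{tri}), and the theorem applies.
\end{proof}

\begin{remark}
(1) The proof shows that every map $\PS(\phi)\to\pi(\Delta)$ extends uniquely to $\pi(\Delta)^{\fss}_\phi$.

(2) The criticality of $\phi$ only affects which elements $w$ can arise in (\ref{tri}). It plays no role because $L(\bh)$ contains all the weights $w(\bh)$ at once.
\end{remark}

\appendix
\section{Two facts on parabolic inductions}\label{App}

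\subsection{Adjunction in the singular weight}\label{Sadj}

We prove Proposition \ref{adj}. Strauch and Wu \cite{SW} obtain closely related presentations of principal series in all integral weights, by rigid analytic Beilinson--Bernstein localization. In weight $-\theta_K$, the following lemma is enough.

Let $x$ (resp.\ $y$) be the generic upper (resp.\ lower) unipotent matrix, and give its entry $x_{ij}$ (resp.\ $y_{ji}$), $i<j$, the degree $j-i$. Let $m(g)$ be the product of the leading principal minors of $g$ of sizes $1,\dots,n-1$.

\begin{lemma}\label{stein}
In the series $m(xy)^{-1}\in\Z[x][[y]]$, the coefficients of the $y$-monomials of degree $d$ span the $\Z_p$-module of homogeneous polynomials of degree $d$ in $\Z_p[x]$.
\end{lemma}

\begin{proof}
These coefficients are homogeneous of degree $d$, as $m$ is invariant under conjugation by the torus. By Nakayama's lemma we may work over $\overline{\mathbb F}_p$. Let $q>d$ be a power of $p$. Then $m(xy)^q-1$ has only terms of $y$-degree at least $q$, so we may replace $m(xy)^{-1}$ by $m(xy)^{q-1}$.

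The function $m^{q-1}$ is a $B$-eigenvector in the algebraic induction from $B^-$ to $\SL_n$ of the weight $(q-1)(n-1,\dots,0)$. This is the Steinberg module $\St_q$, which is irreducible, with character given by Weyl's formula \cite[II.3.18, II.5.10]{Ja}. As $N^-B$ is dense, the $N^-$-translates of $m^{q-1}$ span $\St_q$. As $B^-N$ is dense, restriction to $N$ identifies $\St_q$ with the span of the coefficients of $m(xy)^{q-1}$. By Weyl's formula, the Poincar\'e series of this graded space is $\prod_{i<j}(1-\zeta^{q(j-i)})/(1-\zeta^{j-i})$. It agrees with that of $\overline{\mathbb F}_p[x]$ in degrees less than $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{adj}]
Write $\xi:=\xi_\psi$. Choose $r\geq2$ such that $\psi$ is trivial on $T_r$, and such that the orbit map of $v$ is rigid analytic on $G_r$, with values in a Banach space $X^\circ$ continuously embedded in $X$. Put
\[
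H:=G_rB_0=N_r^-T_0N_0,\qquad\Omega:=B^-N_0=B^-H.
\]
We identify elements of $\PS(\psi)$ supported on $\Omega$ with their restrictions to $N_0$. Among them, let $A$ be the Tate algebra in the variables $\sigma(x_{ij})$, for $\sigma:K\hookrightarrow E$ and $i<j$, with the Gauss norm. Let $A^{\pol}\subset A$ be the polynomials. For $x\in N_0$ and $h\in G_r$, the leading principal minors of $xh$ are $1$ modulo $p^r$. The Gauss decomposition of $xh$ then shows that $A$ is $H$-stable, that its orbit maps $G_r\to A$ are rigid analytic, and that
\[
(ye)(x)=\prod_\sigma\sigma(m(xy))^{-1}\qquad(x\in N_0,\ y\in N_r^-).
\]

\noindent\textbf{Step 1: polynomials.} By Lemma \ref{stein}, the Taylor coefficients of $y\mapsto ye$ in the variables $\sigma(y_{ji})$ span $\co_E[\sigma(x_{ij})]$ over $\co_E$, degree by degree. In particular $A^{\pol}=\mathrm U(\ug_K)e$, which is the simple module $M(-\theta_K)$. As $v$ is also a highest weight vector of weight $-\theta_K$, there is a $\ug_K$-linear map $s:A^{\pol}\to X$ with $s(e)=v$. It sends the Taylor coefficients of $y\mapsto ye$ to those of $y\mapsto yv$, which lie in $X^\circ$ and grow at most geometrically. So there is $C\geq1$ such that
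\begin{equation}\label{bound}
\|s(a)\|_{X^\circ}\leq C^{d+1}\|a\|\qquad\text{for $a$ homogeneous of degree $d$.}
\end{equation}

\noindent\textbf{Step 2: analytic functions.} For $t\in T^+$, $u\in N_0$ and $a\in A$, let $a_u\in A$ be the restriction of $(ut)^{-1}a$ to $\Omega$. Explicitly, $a_u(x)=\xi(t)^{-1}a(txt^{-1}u^{-1})$. With $u$ running through $N_0/tN_0t^{-1}$, we have
\begin{equation}\label{hecke}
a=\sum_uut\,a_u,\qquad s(a)=\sum_uut\,s(a_u),
\end{equation}
the latter for $a\in A^{\pol}$. Indeed, the first identity is the decomposition of $N_0$ into cosets. In the second, both sides are $\ug_K$-linear in $a$, and they agree at $e$ because $U_tv=v$.

Take $t=t_0^l$ with $|p|^lC\leq1$. The degree $d$ component of $a_u$ has norm at most $|\xi(t)|^{-1}|p|^{ld}\|a\|$. By (\ref{bound}), each map $a\mapsto s(a_u)$ from $A^{\pol}$ to $X^\circ$ is bounded. By (\ref{hecke}), $s$ extends to a continuous map $A\to X$. By density, (\ref{hecke}) holds for all $a\in A$ and $t\in T^+$.

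The rigid analytic maps $h\mapsto s(he)$ and $h\mapsto hv$ on $G_r$ have the same derivatives at $1$, so they coincide. Hence $s(he)=hv$ for all $h\in H=G_rB_0$. The closed span of $He$ contains the Taylor coefficients of Step 1, so it is $A$. Thus $s$ is $H$-equivariant.

\medskip
\noindent\textbf{Step 3: gluing.} This step follows the method of Kohlhaase--Schraen \cite[\S~2]{KS}. Call $t\in T^+$ \emph{deep} if $t^{-1}N_0^-t\subset N_r^-$. For such $t$, the group $H^t:=G_0\cap tHt^{-1}$ contains $B_0^-$ and $tN_0t^{-1}$. So the elements of $tA$ are supported on $\Omega t^{-1}=B^-H^t$, and the sets $B^-H^tk^{-1}$, for $k\in G_0/H^t$, partition $G$. By Step 2, we can define a $G_0$-equivariant continuous map
\[
s_t:A_t:=\bigoplus_{k\in G_0/H^t}ktA\longrightarrow X,\qquad kta\longmapsto kt\,s(a).
\]
By (\ref{hecke}), $s_t$ extends $s$. For $t'\in T^+$ we have $kt\cdot ut'=k(tut^{-1})\cdot tt'$, so by (\ref{hecke}) again $A_t\subset A_{tt'}$, and $s_{tt'}$ extends $s_t$. For each $r'$, the $G_{r'}$-analytic vectors of $\PS(\psi)$ embed continuously into some $A_t$. Hence the $s_t$ glue to a continuous map $s:\PS(\psi)\to X$.

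By construction, $s(ga)=gs(a)$ for $a\in A$ and $g\in G_0tH$ with $t$ deep. Now let $g\in G$ be arbitrary. For $u\in N_0$, write $gu=kt'y$ with $k\in G_0$, $t'\in T$ and $y\in N^-$. The elements $t'y$ lie in the compact set $G_0gN_0\cap B^-$. So for $t=t_0^l$ with $l$ large, and for all $u$, the element $t't$ is deep and $t^{-1}yt\in N_r^-$. Then $gut\in G_0(t't)H$, and (\ref{hecke}) gives
\[
s(ga)=\sum_us(gut\,a_u)=\sum_ugut\,s(a_u)=gs(a).
\]
As the translates of $A$ span $\PS(\psi)$, the map $s$ is $G$-equivariant.
\end{proof}

\subsection{Maps between parabolic inductions}

Let $P=M_PN_P$ be a standard parabolic subgroup of $G$, and $P^-=M_PN_P^-$ its opposite.

\begin{lemma}\label{local}
Let $\tau'$ and $\tau$ be locally analytic representations of $M_P$. If there is a $G$-equivariant injection $F:(\Ind_{P^-}^G\tau')^{\an}\to(\Ind_{P^-}^G\tau)^{\an}$, then there is an $M_P$-equivariant injection $\tau'\to\tau$.
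\end{lemma}

\begin{proof}
The map $\ell(f):=F(f)(1)$ is $P^-$-equivariant, so $\ell(\fx f)=0$ for $\fx\in\Lie N_P^-$. We claim that $\ell(f)=0$ if $f$ vanishes near the base point of $P^-\backslash G$.

Let $P^-g$ be any other point, with stabilizer $Q=g^{-1}P^-g$. Then $N_P^-\not\subset Q$. Otherwise the parabolic subgroup $(P^-\cap Q)N_P^-$ would lie in both of the conjugate subgroups $P^-$ and $Q$, forcing $Q=P^-$. So the vector field of some $\fx\in\Lie N^-_P$ does not vanish at $P^-g$. After scaling $\fx$, we get a chart around this point of the form $(c,c')\mapsto P^-\gamma(c')\exp(c\fx)$, where $(c,c')\in\Z_p\times\Z_p^{j}$ and $\gamma:\Z_p^j\to G$ is locally analytic. On the functions supported in this chart, $\fx$ acts as $\partial/\partial c$. This operator is surjective, since power series can be integrated on smaller polydiscs. So $\ell$ kills these functions, and the claim follows by cutting $f$ into finitely many pieces. By equivariance, $F$ does not increase supports.

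For $w\in\tau'$, let $f_w$ be the function supported on $P^-N_{P,0}$ and equal to $w$ on $N_{P,0}$. For $g\in M_P$, the functions $gf_w$ and $f_{gw}$ agree near the base point. So the continuous map $w\mapsto\ell(f_w)$ is $M_P$-equivariant. If $w\neq0$, then $F(f_w)$ is non-zero, $N_{P,0}$-invariant and supported on $P^-N_{P,0}$. Hence $\ell(f_w)\neq0$.
\end{proof}

\end{document}
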